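# The degrees-of-freedom cost of covariate adjustment in cluster-randomized experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster-randomized experiments often measure many covariates on many individuals but randomize few clusters. It has been unclear whether the cost of adjusting for an individual-level covariate is governed by the number of clusters or by the number of individuals. We answer this question for equal allocation, measuring the cost by the number of extra clusters needed to match the best linear adjustment with known coefficients. With $m$ clusters of size $M$, and $p$ covariates with canonical intracluster correlations $\rho_1\ge\dots\ge\rho_p$, the minimax cost is determined by

$$
D=\min_{0\le k\le p}\left[k+(p-k)\max\left\{\frac1{1+(M-1)\rho_k},\ \frac{mM\rho_{k+1}}{p-k+mM\rho_{k+1}}\right\}\right],
$$

where $\rho_0=1$ and $\rho_{p+1}=0$. In Gaussian multilevel models the cost is $\{1+o(1)\}D$ when $D\to\infty$ and $D+\log p=o(m)$. The lower bound applies to all estimators. The upper bound is attained by an explicit estimator that does not know the correlations. Its cost remains of order $D+1$ without any outcome model, under cluster-dependent sampling and a tail condition. Provided $\log p=o(m)$, the precision of the best linear adjustment is uniformly attainable if and only if $D=o(m)$. This allows far more covariates than clusters, including settings where linear mixed models lose an unbounded factor in variance.

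## 1. Introduction

The precision of a cluster-randomized experiment is limited mainly by its number of clusters. Covariate adjustment can recover some precision, but estimating the adjustment has a cost. For a regression of Gaussian cluster means on $p$ covariates, this cost is about $p$ clusters (Cox and McCullagh, 1982). Individual-level covariates might be much cheaper, since their coefficients can be learned from comparisons within clusters. However, the within-cluster coefficients need not be the ones that minimize the variance of the treatment effect estimator. For this reason, individual-level regressions and linear mixed models can be less precise than an unadjusted analysis (Su and Ding, 2021; Wang et al., 2021).

Wang, Park, Small and Li (2024) developed model-robust estimators that accommodate machine learning and cluster-dependent sampling. Their theory fixes the distribution of a cluster, bounds its size, and lets $m$ grow, so the cost of learning the adjustment disappears in the limit. They left open how to trade lost degrees of freedom against precision when the intracluster correlations of the outcomes and covariates are unknown. They also asked for a theory that permits unbounded source populations.

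In this article, we determine that trade-off for linear adjustment, with no bound on the source or observed cluster sizes. The answer is the quantity $D$ above. When $k$ linear combinations of the covariates are clustered and the others are not, each clustered combination costs one cluster. Each remaining combination costs $1/\{1+(M-1)\rho_k\}$, the reciprocal of a design effect. Clustering weak enough to be ignored contributes the other term in the maximum. We prove that no estimator has a smaller worst-case cost, even with knowledge of the $\rho_j$. We then construct a model-robust estimator that attains this cost, including the leading constant, without that knowledge.

Several lines of work are closely related. Raudenbush (1997) and Wright (2015) studied the precision of covariate adjustment under multilevel models. Su and Ding (2021) and Wang et al. (2021) compared particular estimators under misspecification with $p$ fixed. For individual randomization, growing dimension has been treated by Lei and Ding (2021), Zhao et al. (2024) and Gu et al. (2025), and under sparsity by Bloniarz et al. (2016). Applied to cluster means, these approaches reach the best linear adjustment when $p=o(m)$ or when the coefficients are sparse. Kelley and Wager (2026) compared two regression estimators through the deficiency of Hodges and Lehmann (1970) with a capped loss, and we use the same criterion. To our knowledge, neither a lower bound over all estimators nor a sharp attainability condition was available when within-cluster information is used.

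Our construction also draws on existing ideas. Separating within-cluster and between-cluster slopes goes back to Mundlak (1978), and Ye et al. (2026) mention principal components of cluster summaries as regressors. Reduced-rank variance components were studied by Anderson et al. (1986) and, in high dimensions, by Fan et al. (2018). Bing et al. (2021) and Green and Romanov (2025) analyzed principal component regression, the latter showing that it can outperform ridge regression. We use cross-fitting (Wager et al., 2016; Chernozhukov et al., 2018) and stacking (Breiman, 1996). The lower bound adapts the integration by parts behind the van Trees inequality (Gill and Levit, 1995).

Section 2 sets out the framework, and Section 3 shows a limitation of model-based adjustment. Section 4 presents the lower bound and the estimator. Section 5 works through special cases, and Section 6 concludes. All proofs are in the Supplementary Material.

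## 2. Notation, estimand, and assumptions

Cluster $i=1,\dots,m$ has a source population of known size $N_i\le\infty$. Let $F_i$ be the distribution of $\{X,Y(1),Y(0)\}$ in this population, an empirical distribution if $N_i$ is finite. The vector $X\in\mathbb R^p$ may include cluster-level covariates and prespecified nonlinear terms. Under assignment $A_i=a$, we observe $Z_{ij}=\{X_{ij}^\top,Y_{ij}(a)\}^\top$ for $M_i=M_i(a)$ individuals.

**Assumption 1 (Super-population).** The vectors $U_i=\{N_i,F_i,M_i(1),M_i(0)\}$ are independent and identically distributed. Covariates and potential outcomes have finite second moments.

**Assumption 2 (Cluster randomization).** Half of the clusters are treated, chosen completely at random and independently of $U_1,\dots,U_m$.

**Assumption 3 (Cluster-dependent sampling).** For an integer $M\ge2$, we have $M\le M_i(a)\le N_i$. Given all $U_i$ and $A_i$, the observed individuals form independent simple random samples from the source populations. When $N_i=\infty$, they are independent draws from $F_i$.

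The observed size may depend on treatment and on any feature of the source population. Dependence within a finite source population is unrestricted. If its members are independent and identically distributed given a latent cluster variable, as in a mixed model, and sample sizes depend only on cluster-level variables, one may take $N_i=\infty$. We condition on the assignments throughout.

The estimand is the cluster-average treatment effect $\Delta=E[E_{F_i}\{Y(1)-Y(0)\}]$. Let $\overline Z_i$ be the sample mean in cluster $i$. With $c_i=1/M_i-1/N_i$, let $Q_i$ be $c_i$ times the sample covariance matrix in that cluster. Define

$$
\Sigma=\tfrac12\sum_{a=0}^1\operatorname{cov}(\overline Z_i\mid A_i=a),\qquad W=\tfrac12\sum_{a=0}^1E(Q_i\mid A_i=a),\qquad B=\Sigma-W .
$$

Here $W$ is the covariance due to sampling within clusters, and $B$ is the covariance of the source population means. Both are positive semidefinite. We assume that $\Sigma$ is nonsingular and use subscripts $x,y$ for blocks. The *canonical intracluster correlations* $\rho=(\rho_1\ge\dots\ge\rho_p)$ are the eigenvalues of $(B_{xx}+MW_{xx})^{-1}B_{xx}$. When $M_i=M$ and $N_i=\infty$, these are the ordinary intracluster correlations of suitable linear combinations of the covariates. A cluster-level covariate contributes an eigenvalue equal to one.

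Let $\widehat\Delta_X$ and $\widehat\Delta_Y$ be the differences between arms in the averages of $\overline X_i$ and $\overline Y_i$. Since $E\widehat\Delta_X=0$, the estimator $\widehat\Delta_Y-\beta^\top\widehat\Delta_X$ is unbiased for every fixed $\beta$. Arm-specific slopes yield the same class of estimators. Its smallest variance is $4\sigma^2/m$, attained at $\beta^*$, where

$$
\beta^*=\Sigma_{xx}^{-1}\Sigma_{xy},\qquad \sigma^2=\Sigma_{yy}-\Sigma_{yx}\beta^* .
$$

We measure the cost of not knowing $\beta^*$ by the deficiency

$$
\operatorname{def}(\widehat\Delta)=m\left[\frac{E\min\{(\widehat\Delta-\Delta)^2,\sigma^2\}}{4\sigma^2/m}-1\right].
$$

When small relative to $m$, this is approximately the number of additional clusters needed to match the benchmark. This is what we mean by lost degrees of freedom. The cap is $m/4$ times the benchmark variance and limits the effect of rare singular fits.

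For results that are uniform in $p$ and $M$, we need a tail condition. Write $\|V\|_{\psi_2}=\inf\{s>0:E\exp(V^2/s^2)\le2\}$ and fix $L\ge2$.

**Assumption 4 (Tails).** In each arm and for every $t\in\mathbb R^{p+1}$,
$$\|t^\top(\overline Z_i-E\overline Z_i)\|_{\psi_2}\le L(t^\top\Sigma t)^{1/2}.$$
Conditionally on $U_i$, a single draw $Z$ from the source population satisfies
$$\|c_i^{1/2}t^\top\{Z-E(Z\mid U_i)\}\|_{\psi_2}\le L(t^\top Wt)^{1/2}.$$

Let $\mathcal P_L(\rho)$ be the class of laws satisfying Assumptions 1–4 with canonical correlations $\rho$. It permits nonlinear outcomes, random slopes, heterogeneous effects and informative cluster sizes.

Its Gaussian subclass $\mathcal G(\rho)$ has $M_i=M$, $N_i=\infty$ and
$$Z_{ij}=\mu+A_i(0,\Delta)^\top+b_i+e_{ij},$$
with independent $b_i\sim\mathcal N(0,B)$ and $e_{ij}\sim\mathcal N(0,MW)$. In this subclass, the regression of $\overline Y_i$ on all covariates in the cluster is linear in $\overline X_i$. Hence $4\sigma^2$ is also the variance of the influence function that Wang et al. (2024) target with machine learning.

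## 3. Model-based covariate adjustment

Consider generalized least squares of $Y_{ij}$ on $(1,A_i,X_{ij})$ with a nonsingular exchangeable working correlation. We allow the working correlation to be any function of the data after subtracting arm means. This covers ordinary least squares, linear generalized estimating equations, and random-intercept models fitted by ordinary or restricted maximum likelihood. Denote the treatment coefficient by $\widehat\Delta^{\mathrm{LMM}}$.

**Theorem 1.** *Let $p=m^2$, $M=\lceil m^{3/2}\rceil$ and $\rho=(1/2,0,\dots,0)$. There are laws in $\mathcal G(\rho)$ under which $m^{1/2}|\widehat\Delta^{\mathrm{LMM}}-\Delta|/\sigma\to\infty$ in probability, for every such choice of working correlation.*

Regression on all cluster means is undefined in this example because $p>m$. Nevertheless $D=O(m^{1/2})$, so the estimator in the next section attains the benchmark. A mixed model uses one weight to combine within-cluster and between-cluster information in all directions, and no value of that weight suffices.

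## 4. Efficient covariate adjustment

### 4.1 The lower bound

Set $\rho_0=1$, $D_p=p$ and, for $0\le k<p$,

$$
D_k=k+(p-k)\max\left\{\frac1{1+(M-1)\rho_k},\ \frac{mM\rho_{k+1}}{p-k+mM\rho_{k+1}}\right\},\qquad D=\min_{0\le k\le p}D_k. \tag{1}
$$

**Theorem 2.** *For every $\epsilon\in(0,1)$ there are $c,C>0$, depending only on $\epsilon$, such that for all $m,M,p,\rho$ and every estimator $\widehat\Delta$,*

$$
\sup_{\mathcal G(\rho)}\operatorname{def}(\widehat\Delta)\ \ge\ (1-\epsilon)\min(D,cm)-C .
$$

The estimator may be biased, may use any learning algorithm, and may depend on $\rho$.

To interpret (1), call the difference between $\beta^*$ and the within-cluster slope the contextual effect. Positive semidefiniteness of $B$ forces this effect to be small along weakly clustered directions. Estimating it along the $k$ most clustered directions costs $k$. These directions must themselves be learned, together with the within-cluster slope, which gives the first term in the maximum. The second term accounts for the contextual effect along the remaining directions.

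### 4.2 An estimator attaining the bound

Split the clusters into $K\ge5$ folds, each with $m/(2K)\ge2$ clusters per arm. We assume that $2K$ divides $m$. Otherwise, discarding fewer than $2K$ clusters changes only the constants $c,C$ below.

In fold $f$, let $S^f$ be the average over arms of the sample covariance matrices of $\overline Z_i$, and let $\widehat W^f$ be the average of $Q_i$. For a set $J$ of folds, $S^J$ and $\widehat W^J$ are the averages over $J$. Write $S(\beta)=S_{yy}-2\beta^\top S_{xy}+\beta^\top S_{xx}\beta$.

Given $(S,\widehat W)=(S^J,\widehat W^J)$, let $\widehat{\mathcal T}$ be the span of the solutions of $S_{xx}t=\lambda\widehat W_{xx}t$ with

$$
\lambda\le\tau=1+K^{-1}+K^2p/m .
$$

These directions appear unclustered. Imposing the within-cluster normal equations along them defines the affine space

$$
\mathcal A^J=\{\beta:\ t^\top(\widehat W_{xy}-\widehat W_{xx}\beta)=0\text{ for all }t\in\widehat{\mathcal T}\}.
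$$

If $S_{xx}+\widehat W_{xx}$ is singular, set $\mathcal A^J=\mathbb R^p$.

For each fold $f$, let $f'$ be the next fold in cyclic order, and let $J$ contain the other $K-2$ folds. Compute $\widehat\beta_f$ as follows, resolving ties by minimum Euclidean norm.

1. For each $l\in J$, minimize $S^l(\beta)$ over $\mathcal A^{J\setminus\{l\}}$. Let $\widehat\beta^{\mathrm{ind}}$ be the average of these minimizers.
2. Let $\widehat\beta^{\mathrm{cl}}$ minimize $S^J(\beta)$ over $\mathbb R^p$.
3. Let $\widehat\beta_f$ minimize $S^{f'}(\beta)$ on the line through $\widehat\beta^{\mathrm{ind}}$ and $\widehat\beta^{\mathrm{cl}}$.

With $\widehat\Delta_X^f,\widehat\Delta_Y^f$ the differences between arms in fold $f$, define

$$
\widehat\Delta^{\mathrm{Eff}}=\frac1K\sum_{f=1}^K(\widehat\Delta_Y^f-\widehat\beta_f^\top\widehat\Delta_X^f),\qquad \widehat\sigma^2=\frac1K\sum_{f=1}^KS^f(\widehat\beta_f).
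$$

**Theorem 3.**

*(a) Under Assumptions 1–3, $\widehat\Delta^{\mathrm{Eff}}$ is unbiased whenever the $\widehat\beta_f$ are integrable. For every fixed law and fixed $K$,*

$$
m^{1/2}(\widehat\Delta^{\mathrm{Eff}}-\Delta)/(2\widehat\sigma)\xrightarrow{d}\mathcal N(0,1),\qquad \widehat\sigma/\sigma\xrightarrow{P}1. \tag{2}
$$

*(b) There is $K_0=K_0(L)$ with the following property. For each $K\ge K_0$ there are $c,C>0$, depending only on $K$ and $L$, such that $D+\log(2p)\le cm$ implies*

$$
\sup_{\mathcal P_L(\rho)}\operatorname{def}(\widehat\Delta^{\mathrm{Eff}})\le C(D+1),\qquad 
\sup_{\mathcal G(\rho)}\operatorname{def}(\widehat\Delta^{\mathrm{Eff}})\le\Big(1+\frac{10}K\Big)D+C .
$$

*(c) If $K\ge K_0$ is fixed and $D+\log p=o(m)$, then (2) holds uniformly over $\mathcal P_L(\rho)$.*

Together, the two bounds give our main result.

**Theorem 4.** *Let $m\to\infty$, with $M,p,\rho$ varying arbitrarily subject to $\log p=o(m)$.*

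*(a) If $D\to\infty$ and $D=o(m)$, then*
$$\inf_{\widehat\Delta}\sup_{\mathcal G(\rho)}\operatorname{def}(\widehat\Delta)=\{1+o(1)\}D,$$
*and the minimax deficiency over $\mathcal P_L(\rho)$ is of exact order $D$.*

*(b) An estimator with $m^{1/2}(\widehat\Delta-\Delta)/(2\sigma)\xrightarrow{d}\mathcal N(0,1)$ uniformly over $\mathcal P_L(\rho)$ exists if and only if $D=o(m)$. The same holds for $\mathcal G(\rho)$.*

**Remark 1.** The condition $D=o(m)$ holds exactly when some sequence $k=k_m$ satisfies

$$
\frac km\to0,\qquad \frac{p-k}{m(1+M\rho_k)}\to0,\qquad \min\Big(\frac{p-k}m,\ M\rho_{k+1}\Big)\to0 .
$$

Neither sparsity nor a bound on the coefficients is required.

**Remark 2.** For finite $N_i$, applying the method to $N_iZ_{ij}$ estimates the average effect on cluster totals, and Theorem 3 applies when its assumptions hold for these variables. Dividing by the average of the $N_i$ then estimates the individual-average treatment effect.

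## 5. Examples

Suppose first that $k$ canonical correlations are bounded away from zero and the others vanish. The benchmark is then attainable exactly when $k=o(m)$ and $p=o(mM)$, so the number of covariates is limited by the number of individuals. If instead every $M\rho_j$ is bounded away from zero, the condition is $p=o(m)$, however large the clusters are.

Next, suppose that only one unknown linear combination is clustered, so that $\rho=(\rho_1,0,\dots,0)$. Let $M\to\infty$, $p/M\to\infty$ and $p/m\to0$. Theorem 4 gives the following costs.

| Intracluster correlation | Minimax deficiency, up to a factor $1+o(1)$ |
|---|---|
| $\rho_1\ll p/(mM^2)$ | $p/M$ |
| $p/(mM^2)\ll\rho_1\ll p/(mM)$ | $mM\rho_1$ |
| $p/(mM)\ll\rho_1\ll1/M$ | $p$ |
| $\rho_1\gg1/M$ | $p/(M\rho_1)$ |

The cost is not monotone in the correlation. In the third row, the clustered direction is too strong to ignore and too weak to locate efficiently from the covariates. This one direction makes all $p$ covariates as expensive as cluster-level covariates.

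## 6. Concluding remarks

The cost of individual-level covariates ranges from $p/M$ to $p$ clusters, and their canonical intracluster correlations determine where it falls. Analysts need not know these correlations to achieve the optimal worst-case cost.

The results have several limits. They concern equal allocation and the difference scale. Outside the Gaussian class, the benchmark is the best linear adjustment in the chosen features, which nonlinear adjustment may improve upon. When $D$ is of order $m$ or larger, we show that the benchmark is unattainable but do not find the exact minimax variance. Finally, the constants are not optimized and we report no numerical evaluation, so performance with very few clusters remains to be studied.

# Supplementary Material

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Order symbols for vectors and matrices refer to these norms.

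## A. Lemmas

In Sections A and D we use *canonical coordinates*. Replace $Y$ by $(Y-\beta^{*\top}X)/\sigma$ and transform $X$ linearly so that

$$
\Sigma=I,\qquad\beta^*=0,\qquad 0\preceq W\preceq I,\qquad W_{xx}=\operatorname{diag}(w_j),\quad w_j=\frac{1-\rho_j}{1+(M-1)\rho_j}.
$$

The spaces $\mathcal A^J$ and the least squares criteria are equivariant under this change. The tie-breaking rule will play no role. Constants $C_L$ depend only on $L$, and constants $C$ depend only on $(K,L)$.

**Lemma 1.** *Under Assumptions 1–4, let $S,\widehat W$ be computed from folds containing $n$ clusters. Let $\Pi$ be a fixed orthogonal projection of rank $r$, and let $u\ge0$.*

*(a) For fixed $t$, $E|\Pi(S-I)t|^2\le C_Lr|t|^2/n$ and $E|(\widehat W-W)t|^2\le C_L(1+p/M)|t|^2/n$.*

*(b) With probability at least $1-2e^{-u}$, $\|\Pi(S-I)\Pi\|\le C_L(\sqrt a+a)$, where $a=(r+u)/n$.*

*(c) With probability at least $1-4e^{-u}$, for all $s,t$,*

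$$
|s^\top(\widehat W-W)t|\le C_L(\sqrt a+a)(s^\top Ws\;t^\top Wt)^{1/2},\qquad a=\{p/M+\log(2p)+u\}/n .
$$

*Proof.* Let $\widehat s^2$ be the sample variance of $j\ge2$ draws, with or without replacement, from a centered law with $\psi_2$-norm at most $L$. Then

$$
E\exp\{\lambda(\widehat s^2-E\widehat s^2)\}\le\exp(C_L\lambda^2/j)\qquad(|\lambda|\le j/C_L). \tag{3}
$$

Indeed, $\widehat s^2=\{j/(j-1)\}(\overline{z^2}-\overline z^2)$. The first term is an average of subexponential variables, and $\|\overline z\|_{\psi_2}\le C_Lj^{-1/2}$. Each centered term therefore satisfies (3), and Cauchy–Schwarz combines them. For sampling without replacement, we use that the expectation of a continuous convex function of a sample sum is at most its value under sampling with replacement (Hoeffding, 1963, Theorem 4).

For unit $t$, multiplying over folds and arms gives (3) for $t^\top St$ with $j=n$. Polarization gives the first bound in (a). In dimension $r$ there is a set of at most $9^r$ unit vectors on which $\max_t|t^\top At|\ge\|A\|/2$ for every symmetric $A$ (Vershynin, 2018, Chapter 4). A union bound proves (b).

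Put $W_i=E(Q_i\mid U_i)$, so that $0\preceq W_i\preceq C_LW$, and let $\overline W$ be their average. Given the $U_i$, if $t^\top Wt\le1$ then $t^\top\widehat Wt$ satisfies (3) with $j=nM$. The preceding arguments thus bound $\widehat W-\overline W$ as required in (a) and (c).

For $\overline W-W$, part (a) follows from $|W_it|\le C_L|t|$. For (c), normalize by $W^{-1/2}$ on the range of $W$ and apply the matrix Hoeffding inequality (Tropp, 2012, Theorem 1.3). It states that an average of $n$ independent centered symmetric $d\times d$ matrices, each of norm at most $b$, has norm exceeding $x$ with probability at most $2d\exp\{-nx^2/(8b^2)\}$. ∎

**Lemma 2.** *Let $\delta$ be sufficiently small in terms of $(K,L)$. Let $\mathcal A$ be a fixed affine space of dimension $r\le\delta^2m$, with direction projection $\Pi$ and point $b$ nearest to zero. Let $\widehat b$ minimize $S(\beta)$ over $\mathcal A$, where $S$ uses at least one fold. There is an event $G$ of probability at least $1-2e^{-\delta^2m}$ such that*

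$$
E|\widehat b|^21_G\le|b|^2+Cr(1+|b|^2)/m,\qquad E|\widehat b-b-\Pi S_{xy}|^21_G\le C\delta^2(r/m+|b|^2).
$$

*Proof.* Let $G$ be the event in Lemma 1(b) with $u=\delta^2m$. On $G$ we have $\|\Pi(S_{xx}-I)\Pi\|\le C\delta$. The normal equations give $\widehat b-b=\xi+O(\delta|\xi|)$, where $\xi=\Pi(S_{xy}-S_{xx}b)$. Since $\Pi b=0$, Lemma 1(a) gives $E|\xi|^2\le Cr(1+|b|^2)/m$ and $E|\Pi S_{xx}b|^2\le Cr|b|^2/m$. Both claims follow, because $\widehat b-b$ is orthogonal to $b$. ∎

## B. Proof of Theorem 1

Take $W=\operatorname{diag}(I_p,1/4)$, $\Sigma_{xx}=\operatorname{diag}(M+1,1,\dots,1)$, $\beta^*=e_1/2$ and $\sigma=1$. The nonzero $2\times2$ block of $B$ has positive diagonal and determinant $(2M-1)/4$. This law therefore belongs to $\mathcal G(\rho)$.

The arm-centered cluster means are orthogonally equivalent to $m-2$ independent $\mathcal N(0,\Sigma)$ rows $(\mathbf X,\mathbf y)$. Compute $\widehat W$ from all clusters and put $\widehat\beta_w=\widehat W_{xx}^{-1}\widehat W_{xy}$. Then $\widehat\Delta^{\mathrm{LMM}}=\widehat\Delta_Y-\widehat\beta^\top\widehat\Delta_X$, where $\widehat\beta$ minimizes
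$$|\mathbf y-\mathbf X\beta|^2+\lambda(\beta-\widehat\beta_w)^\top\widehat W_{xx}(\beta-\widehat\beta_w)$$
for some $\lambda>0$ determined by the working correlation. Thus

$$
\widehat\beta=\widehat\beta_w+\widehat W_{xx}^{-1}\mathbf X^\top(\mathbf X\widehat W_{xx}^{-1}\mathbf X^\top+\lambda I)^{-1}(\mathbf y-\mathbf X\widehat\beta_w).
$$

With $T=\{2,\dots,p\}$, let $\omega$ be the Schur complement of $\widehat W_{TT}$ in $\widehat W_{xx}$, and set

$$
z=\mathbf X_1-\mathbf X_T\widehat W_{TT}^{-1}\widehat W_{T1},\qquad G=\mathbf X_T\widehat W_{TT}^{-1}\mathbf X_T^\top+\lambda I,\qquad e=\mathbf y-\mathbf X\widehat\beta_w-z/2 .
$$

Block inversion and the Sherman–Morrison formula give

$$
\widehat\beta_1-\tfrac12=\widehat\beta_{w,1}+\frac{-1/2+z^\top G^{-1}e/\omega}{1+z^\top G^{-1}z/\omega}.
$$

Since $p/(mM)\to0$, we have $\|\widehat W-W\|=o_p(1)$ and $\widehat\beta_{w,1}=O_p\{(mM)^{-1/2}\}$. Independence of $\widehat W$ and $(\mathbf X,\mathbf y)$ then gives $|e|=O_p(m^{1/2})$. Since $p/m\to\infty$, with probability tending to one $G\succeq(p/2)I$ for all $\lambda$, and $|z|^2\le2mM$.

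The numerator is therefore $-1/2+O_p(m^{-1/4})$, and the denominator is at most $Cm^{1/2}$. Hence $(\widehat\beta-\beta^*)^\top\Sigma_{xx}(\widehat\beta-\beta^*)\ge cm^{1/2}$ with probability tending to one. The arm means are independent of $\widehat\beta$. Given $\widehat\beta$, the variable $m^{1/2}(\widehat\Delta^{\mathrm{LMM}}-\Delta)$ is thus centered normal, with variance diverging in probability. ∎

## C. Proof of Theorem 2

Fix a small $\eta\in(0,1/4)$ and put $c=\eta^3$. In this section $C$ is an absolute constant and $C_\eta$ depends only on $\eta$. Since $\operatorname{def}\ge-m$, we may assume $m\ge\eta^{-3}$.

**Step 1: a family of laws.** Put

$$
d_j=1+(M-1)\rho_j,\qquad a_j=\frac{M\rho_j}{d_j(1-\rho_j)}\in[0,\infty],\qquad\Gamma=\operatorname{diag}(d_j).
$$

For an orthogonal matrix $O$, take $\Sigma_{xx}=O\Gamma O^\top$ and $W_{xx}=O\operatorname{diag}(1-\rho_j)O^\top$. The canonical correlations are exactly $\rho$. Complete $W$ by a regression with slope $\beta_w$ and residual variance $s^2$. Complete $\Sigma$ by a regression with slope $\beta^*=\beta_w+Ob$ and residual variance one.

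In the coordinates $(O^\top X,Y-\beta^{*\top}X)$, the matrix $B$ has covariate block $\operatorname{diag}(M\rho_j)$, cross entries $(1-\rho_j)b_j$, and last entry $1-s^2-\sum_j(1-\rho_j)b_j^2$. Taking a Schur complement shows that the law is in $\mathcal G(\rho)$ if

$$
s^2+\sum_{j:b_j\ne0}b_j^2/a_j\le1. \tag{4}
$$

Let $k=\#\{j:M\rho_j>\eta\}$. If $k<p$, distinguish three cases.

- (I) The first term in the maximum for $D_k$ is largest, and $\rho_k=1$. Put $d=M$ and $\psi(q)=q/d$.
- (II) The first term is largest, and $\rho_k<1$. Put $j=k$, $d=d_k$ and $\psi(q)=q/d$.
- (III) Otherwise, put $j=k+1$, $d=1$ and $\psi(q)=qmM\rho_j/(q+mM\rho_j)$.

If $k=p$, put $\psi=0$. The increments of $\psi$ lie in $[0,1]$, and $D_k\ge D$. We can therefore choose $H\subset\{1,\dots,k-1\}$ and $T\subset\{k+2,\dots,p\}$ with

$$
\min(D,cm)-C_\eta\le|H|+\psi(|T|)\le cm. \tag{5}
$$

Enlarging $C_\eta$, we may also require each set to be either empty or of size at least $1+\eta^{-2}$. If a set is empty, omit the corresponding construction below. Unspecified parameters are zero, and $O=I$ unless stated otherwise.

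Draw $\mu$ and $u$ independently and uniformly from the unit spheres of $\mathbb R^H$ and $\mathbb R^T$. For $l\in H$, set $b_l=\eta\mu_l/\sqrt{d_l}$. These entries contribute at most $\eta$ to (4).

In case (I), put $\theta=\eta$, $\beta_w=\theta u$ and $s^2=1-\eta$.

In cases (II) and (III), put $b_j=\{(1-\eta)a_j\}^{1/2}$. Let $O$ rotate the plane of $(e_j,u)$ so that $Oe_j=\cos\phi\,e_j+\sin\phi\,u$, and put $\theta=b_j\sin\phi$.

- In case (II), choose $\phi$ so that $\theta=\eta$, and set $\beta_w=-b_je_j/\cos\phi$. We can take $0<\phi\le\pi/4$, because $a_j\ge\eta/(1+\eta)$.
- In case (III), take $\phi=\pi/2$ and $\beta_w=0$.

Condition (4) holds in every case, and

$$
\beta^*=\text{constant}+\theta u+\eta\Gamma^{-1/2}\mu,\qquad\beta^{*\top}\Sigma_{xx}\beta^*\le1. \tag{6}
$$

For the inequality, note that the part of $O^\top\beta^*$ outside $H$ equals $\theta u$, $\theta u/\cos\phi$ and $b_je_j$ in the respective cases, and that $d_l\le1+\eta$ for $l>k$.

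**Step 2: reduction to prediction.** Set the arm means to $\pm(0,\Delta/2)$. The data are equivalent to three independent parts: $(\widehat\Delta_X,\widehat\Delta_Y)$, a sample of size $m-1$ from $\mathcal N(0,\Sigma)$, and a sample of size $m(M-1)$ from $\mathcal N(0,W)$. Let $\mathcal O$ consist of the two samples and $x=m^{1/2}\widehat\Delta_X/2$. Then

$$
\xi:=\widehat\Delta_Y-\Delta=2m^{-1/2}(\beta^{*\top}x+e),
$$

where $e$ is standard normal and independent of $(u,\mu,\mathcal O)$.

Let $R_a$ be the maximal risk of an estimator under the loss $\min(z^2,a)$. Give $\Delta$ an independent uniform prior on $[-A,A]$, change variables from $\Delta$ to $\widehat\Delta_Y$, and let $A\to\infty$. Since the loss is bounded, this gives
$$R_a\ge\inf_gE\min[\{\xi-g(\mathcal O)\}^2,a].$$

Clip $g$ to $[-\sqrt a/2,\sqrt a/2]$. If $|\xi|\le\sqrt a/2$, the squared error of the clipped function is at most the preceding loss. Otherwise it is at most $4\xi^2\le16\xi^4/a$. By (6), $E\xi^4\le C/m^2$, and so

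$$
R_a\ge\frac4m(1+\mathcal R)-\frac C{am^2},\qquad\mathcal R=E\mathcal E^2,\qquad\mathcal E=E(\beta^{*\top}x\mid\mathcal O)-\beta^{*\top}x. \tag{7}
$$

**Step 3: integration by parts in $u$.** Put $q=|T|-1$ and $t=(I-uu^\top)x_T$, padded with zeros when needed. For fixed $x$, this is a tangent vector field on the sphere, with divergence $-q\,u^\top x$. Let $\ell_t$ be the derivative of the log-likelihood of $\mathcal O$ in $u$ along $t$, and put $G_T=\ell_t-q\,u^\top x$. The likelihood is smooth, because any singular $W$ in our construction has a range that does not depend on the parameters. The divergence theorem and (6) give

$$
E(\mathcal EG_T)=\theta E|t|^2 .
$$

The vector $z=O^\top x\sim\mathcal N(0,\Gamma)$ is independent of the parameters, and $t=(I-uu^\top)z_T$. Hence $q\le E|t|^2\le(1+\eta)q$.

Write $G_T=G_1+G_0$, where $G_1$ is the score of the two samples. Since $E(G_1\mid u,\mu,x)=0$, the two terms are orthogonal. We claim that

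$$
EG_1^2\le(1+C\eta)md\theta^2q,\qquad EG_0^2\le(1+C\eta)q^2+C\eta md\theta^2q. \tag{8}
$$

Given its covariates, each outcome in the $\Sigma$-sample carries information $\theta^2t^\top\Gamma t\le(1+\eta)\theta^2|t|^2$. In case (I), each vector in the $W$-sample carries information at most $\theta^2|t|^2/(1-\eta)$, and $G_0=-q\,u^\top z$. This proves (8) in that case.

In cases (II) and (III), outcomes in the $W$-sample are fixed functions of the covariates. It remains to compute the information in the covariates. Differentiating the rotation gives

$$
\Omega:=O^\top\partial_tO=tr^\top-rt^\top,\qquad r=\sin\phi\,e_j-(1-\cos\phi)u .
$$

For a centered Gaussian vector with covariance $O\operatorname{diag}(\gamma_l)O^\top$ and rotated coordinates $y$, the score is $y^\top\operatorname{diag}(\gamma_l)^{-1}\Omega y$. Its variance is
$$\sum_{l<l'}\Omega_{ll'}^2\frac{(\gamma_l-\gamma_{l'})^2}{\gamma_l\gamma_{l'}}.$$
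Combining one $\Sigma$-vector with $M-1$ $W$-vectors, the coefficient of $\Omega_{ll'}^2$ for $l<l'$ is

$$
\frac{(d_l-d_{l'})^2}{d_ld_{l'}}+\frac{(M-1)(\rho_l-\rho_{l'})^2}{(1-\rho_l)(1-\rho_{l'})}\le\frac{M(M-1)\rho_l^2}{d_l(1-\rho_l)}=(d_l-1)a_l .
$$

The inequality holds because both terms are largest at $\rho_{l'}=0$.

The squared entries of $\Omega$ pairing $j$ with $T$ sum to $\sin^2\phi\,|t|^2$. Those for pairs within $T$ sum to $(1-\cos\phi)^2|t|^2\le\sin^2\phi\,|t|^2$, and their coefficients are at most $\eta a_j$. The total information in the covariates is therefore at most

$$
m\sin^2\phi\,a_j(d_j-1+\eta)|t|^2=\frac{m\theta^2(d_j-1+\eta)|t|^2}{1-\eta}.
$$

Adding the outcome information proves the first bound in (8).

For the second bound, the identity $u^\top x=r^\top z+u^\top z$ gives

$$
G_0=(z^\top\Gamma^{-1}t-q)\,r^\top z-(|t|^2-q)\,z^\top\Gamma^{-1}r-q(\Gamma^{-1}r+u)^\top z .
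$$

We bound the three terms in $L_2$.

- The Gaussian quadratic form $z^\top\Gamma^{-1}t$ has mean $q$ and centered $L_4$-norm at most $C\sqrt q$. The first term thus has norm at most $C\sin\phi\,(qd_j)^{1/2}$. This is at most $C\eta q$ in case (III). In case (II) it is at most $C\eta(md\theta^2q)^{1/2}$, because $\sin^2\phi\le C\theta^2/\eta$ and $m\ge\eta^{-3}$.
- The second term has norm at most $C(\eta q+\sqrt q)\le C\eta q$.
- We have $\Gamma^{-1}r+u=\sin\phi\,e_j/d_j+\cos\phi\,u+O(\eta)$, with the remainder supported on $T$. The third term thus has norm at most $(1+C\eta)q$.

This proves (8). It follows that

$$
\frac{\{E(\mathcal EG_T)\}^2}{EG_T^2}\ge\frac{1-C\eta}m\cdot\frac q{d+q/(m\theta^2)}\ge\frac{(1-C\eta)\psi(q)}m. \tag{9}
$$

In cases (I) and (II), the last step uses $q/(m\theta^2)\le cd/\eta^2=\eta d$. In case (III), it uses $\theta^2\ge(1-2\eta)M\rho_j$.

**Step 4: integration by parts in $\mu$.** Let $\widetilde x=(x_l/\sqrt{d_l})_{l\in H}$ and $h=|H|-1$. The field $(I-\mu\mu^\top)\widetilde x$ defines $G_H$ in the same way. The parameter $\mu$ enters $\mathcal O$ only through the outcomes of the $\Sigma$-sample. Hence

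$$
E(\mathcal EG_H)=\eta h,\qquad EG_H^2\le m\eta^2h+h^2\le(1+\eta)m\eta^2h .
$$

The variable $G_H$ is linear in $\widetilde x$, which is centered and independent of the parameters, the two samples and the other coordinates of $x$. Since $G_T$ does not involve $\widetilde x$, we have $E(G_HG_T)=0$. Bessel's inequality, (5) and (9) yield

$$
m\mathcal R\ge(1-C\eta)\min(D,cm)-C_\eta. \tag{10}
$$

Take $a=1$ in (7) and choose $\eta$ with $C\eta\le\epsilon$. ∎

## D. Proof of Theorem 3

### D.1 Part (a)

Unbiasedness holds because $\widehat\beta_f$ is independent of fold $f$ and $E\widehat\Delta_X^f=0$. For a fixed law, every $S^f$ converges in probability to $\Sigma$, so $\widehat\beta^{\mathrm{cl}}\to\beta^*$. Then
$$S^{f'}(\widehat\beta_f)\le S^{f'}(\widehat\beta^{\mathrm{cl}})=\sigma^2+o_p(1).$$
Since $\Sigma$ is positive definite, this forces $\widehat\beta_f\to\beta^*$. The central limit theorem gives (2).

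### D.2 Part (b)

Use canonical coordinates, and put $\eta=1/K$, $\gamma=p/m$ and $\nu=(D+1)/m$. We choose $\delta$ small in terms of $(K,L)$ and set $c=\delta^6$. Until the last step, constants $C$ do not depend on $\delta$.

Fix $f$ and let $n=(K-2)(m/K-2)$. Let $G$ be the intersection of the events from Lemmas 1 and 2 used below, always with $u=\delta^2m$. Then $P(G^c)\le Ce^{-\delta^2m}$, and $G$ depends only on the matrices $S^l,\widehat W^l$ with $l\ne f$. Write $\|V\|_G=(E|V|^21_G)^{1/2}$. Whenever Lemma 2 is applied to an estimated space, we condition on the folds that define the space.

We will find a nonrandom $\alpha$ such that $b_\alpha=(1-\alpha)\widehat\beta^{\mathrm{ind}}+\alpha\widehat\beta^{\mathrm{cl}}$ satisfies

$$
\|b_\alpha\|_G^2\le C\nu,\qquad\text{and in }\mathcal G(\rho),\quad n\|b_\alpha\|_G^2\le(1+3\eta+C\delta)D+C. \tag{11}
$$

If $\gamma\le\delta^2$, Lemma 2 gives

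$$
\|\widehat\beta^{\mathrm{cl}}-S^J_{xy}\|_G\le C\delta\sqrt\gamma. \tag{12}
$$

Also $E|S_{xy}^J|^2\le C\gamma$, with value $p/n$ in the Gaussian class. Thus (11) holds with $\alpha=1$ if $p\le(1+3\eta)D$. In Steps 1–4, assume $p>(1+3\eta)D$.

**Step 1: the spectrum has a gap.** Let $k$ minimize (1), and put $q=p-k\ge1$, $H=\{1,\dots,k\}$ and $T=\{k+1,\dots,p\}$. Let $w=w_k$, with $w_0=0$. Then $\rho_k>0$ and

$$
D=k+\frac{qv}{1+v},\qquad v=\max\Big\{\frac1{(M-1)\rho_k},\ \frac{mM\rho_{k+1}}q\Big\}.
$$

We have $\max(w,1/M)\le v/(1+v)\le D/p<1/(1+3\eta)$. Consequently,

$$
v\le K,\qquad qv\le CD,\qquad p/M\le D,\qquad w\gamma\le D/m\le c,\qquad\|I-W_{TT}\|\le M\rho_{k+1}\le Cc,
$$

and $\tau w\le(1+\eta)/(1+3\eta)+K^2c\le1-\eta$.

Fix $l\in J$ and compute $S,\widehat W$ from $J\setminus\{l\}$, which contains at least $m/4$ clusters. On $G$, the relative error in Lemma 1(c) is at most $C\delta$, and

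$$
\|S_{HH}-I\|\le C\delta,\qquad\|S_{xx}-I\|\le C\delta+C_L(\sqrt\gamma+\gamma).
$$

Choose $K_0\ge5$ so that $C_L(\sqrt\gamma+\gamma)\le(\eta+K^2\gamma)/2$ for all $\gamma$ and all $K\ge K_0$. For small $\delta$, the form $S_{xx}-\tau\widehat W_{xx}$ is then negative definite on $\mathbb R^T$ and positive definite on $\mathbb R^H$.

The kernel of $\widehat W_{xx}$ lies in $\mathbb R^H$, so $S_{xx}+\widehat W_{xx}$ is nonsingular. By Sylvester's law of inertia, $\dim\widehat{\mathcal T}=q$.

**Step 2: the estimated directions.** Choose a $p\times q$ basis matrix $V$ of $\widehat{\mathcal T}$ with

$$
V^\top\widehat W_{xx}V=I,\qquad S_{xx}V=\widehat W_{xx}V\Lambda,
$$

where $\Lambda$ is diagonal with entries in $[0,\tau]$. The first identity gives $\|V_T\|\le2$. Put $R=\|S_{HT}\|+\|\widehat W_{HT}\|+\sqrt\gamma$.

On $G$ we have $\|\widehat W_{HT}\|\le C\delta\sqrt w$. We also have $\|S_{HT}\|\le C(\delta+\sqrt\gamma)$, using $\|S_{HT}\|^2\le\|S_{HH}\|\|S_{TT}\|$ when $\gamma>1$. Hence

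$$
\sqrt wR\le C\delta\ \text{ on }G,\qquad\|R\|_G^2\le C\gamma. \tag{13}
$$

For $\gamma\le1$, the second bound follows by integrating the tail bounds in Lemma 1.

Furthermore, on $G$,

$$
w\|\Lambda-I\|\le C\delta,\qquad\|\widehat W_{HT}\|\,\|\Lambda-I\|\le C\delta R. \tag{14}
$$

If $\gamma\le\delta^2$, the Rayleigh quotient of $(S_{xx},\widehat W_{xx})$ is at least $1-C\delta$ everywhere and at most $1+C\delta$ on $\mathbb R^T$. Then $\|\Lambda-I\|\le C\delta$, which gives (14). If $\gamma>\delta^2$, use $\|\Lambda-I\|\le C\gamma/\delta^2$ and $w\gamma\le\delta^6$.

The rows of the eigenvector equation indexed by $H$ can be written as

$$
\begin{aligned}
(I-W_{HH})V_H+(S_{HT}-\widehat W_{HT})V_T
={}&(I-S_{HH}+\widehat W_{HH}-W_{HH})V_H\\
&+(\widehat W_{HH}V_H+\widehat W_{HT}V_T)(\Lambda-I).
\end{aligned}
$$

By (14), the right side has norm at most $C\delta(\|V_H\|+R)$. Since $I-W_{HH}\succeq\eta I$, it follows that $\|V_H\|\le CR$. The normalization of $V$ and (13) now give $V_T^\top V_T=I+O(\delta)$. Therefore

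$$
\Phi:=V_HV_T^{-1}=(I-W_{HH})^{-1}(\widehat W_{HT}-S_{HT})+O(\delta R). \tag{15}
$$

The equations defining $\mathcal A^{J\setminus\{l\}}$ are

$$
(\widehat W_{TT}+\Phi^\top\widehat W_{HT})\beta_T=\widehat W_{Ty}+\Phi^\top\widehat W_{Hy}-(\widehat W_{TH}+\Phi^\top\widehat W_{HH})\beta_H .
$$

By (13), the coefficient of $\beta_T$ is $I+O(\delta)$ and that of $\beta_H$ is $O(\delta)$. Put

$$
g=W_{xy},\qquad h=(I-W_{HH})^{-1}g_H,\qquad\zeta=\widehat W_{Ty}+(\widehat W_{TH}-S_{TH})h .
$$

We have $|g_H|\le\sqrt w$ and $|\widehat W_{Hy}-g_H|\le C\delta\sqrt w$. By (15), the constant term in the equations is $\zeta+O(\delta\sqrt wR)$. The space therefore has dimension $k$, and its direction projection $\Pi$ and nearest point $b$ to zero satisfy

$$
\|\Pi-\Pi_H\|\le C\delta,\qquad|b-(0,\zeta)|\le C\delta(|\zeta|+\sqrt wR), \tag{16}
$$

where $\Pi_H$ projects onto $\mathbb R^H$.

**Step 3: the size of $\zeta$.** Let $t=(h,0,1)\in\mathbb R^{p+1}$ and $s=t^\top Bt\ge0$. Since $B=I-W$,

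$$
1-s=W_{yy}+\sum_{j\in H}(1-w_j)h_j^2,\qquad(Bt)_T=-g_T,\qquad t^\top Wt=1-s+|h|^2 .
$$

Positive semidefiniteness of $W$ gives $g_j=0$ when $w_j=0$, and $W_{yy}\ge\sum_{j\in H,\,w_j>0}g_j^2/w_j$. Thus $1-s\ge\sum_{j\in H,\,w_j>0}h_j^2(1-w_j)/w_j$. Positive semidefiniteness of $B$ gives $|g_T|^2\le s\|B_{TT}\|$. Hence

$$
|h|^2\le(1-s)\frac{1-\rho_k}{M\rho_k},\qquad|g_T|^2\le sM\rho_{k+1}.
$$

Combining these bounds,

$$
\frac{m|g_T|^2}q+|h|^2+\frac{t^\top Wt}{M-1}\le s\,\frac{mM\rho_{k+1}}q+\frac{1-s}{(M-1)\rho_k}\le v. \tag{17}
$$

Now $\zeta=g_T+\{(\widehat W-W)t\}_T-S_{TH}h$. Lemma 1(a) and (17) give $E|\zeta|^2\le C\nu$.

Apply Lemma 2 to fold $l$. The matrix $\Pi-\Pi_H$ has rank at most $2k$, so Lemma 1(a) and (16) give $\|(\Pi-\Pi_H)S^l_{xy}\|_G^2\le C\delta^2k/m$. By (13) and (16), the minimizer on fold $l$ is therefore within $C\delta\sqrt\nu$ of $(S^l_{Hy},\zeta)$ in $\|\cdot\|_G$. Since $\zeta$ is linear in $(S,\widehat W)$, averaging over $l$ gives

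$$
\|\widehat\beta^{\mathrm{ind}}-(S^J_{Hy},\zeta^J)\|_G\le C\delta\sqrt\nu, \tag{18}
$$

where $\zeta^J$ uses all folds in $J$. In particular, $\|\widehat\beta^{\mathrm{ind}}\|_G^2\le C\nu$. Outside the Gaussian class, take $\alpha=0$.

**Step 4: the Gaussian constant.** In $\mathcal G(\rho)$, the matrices $S^J$ and $\widehat W^J$ are independent scaled Wishart matrices, with $n$ and $n'\ge n(M-1)$ degrees of freedom. Therefore

$$
nE|\zeta^J|^2=n|g_T|^2+q|h|^2+\frac n{n'}\{\operatorname{tr}(W_{TT})\,t^\top Wt+|g_T|^2\}\le qv+1,
$$

by (17). Also $nE|S^J_{Hy}|^2=k$, $nE|S^J_{Ty}|^2=q$ and $E(\zeta^{J\top}S^J_{Ty})=0$. For $0\le\alpha\le1$, it follows that

$$
nE\big|\big(S^J_{Hy},\,(1-\alpha)\zeta^J+\alpha S^J_{Ty}\big)\big|^2\le k+q\{(1-\alpha)^2v+\alpha^2\}+1 .
$$

If $\gamma\le\delta^2$, choose $\alpha=v/(1+v)$. The right side equals $D+1$. Since $\alpha^2\gamma\le D/m$, equations (12) and (18) give (11).

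If $\gamma>\delta^2$, then $v/(1+v)\le D/p\le\delta^4$. Hence $k+qv\le(1+\delta)D$, and $\alpha=0$ gives (11).

**Step 5: the treatment effect.** Apply Lemma 2 to fold $f'$ and the line through the two candidate slopes, which contains $b_\alpha$. With $\widetilde\beta_f=\widehat\beta_f1_G$, we obtain $E|\widetilde\beta_f|^2\le C\nu$. In the Gaussian class, for small $\delta$,

$$
mE|\widetilde\beta_f|^2\le\Big(\frac{K+3}{K-2}+C\delta\Big)D+C\le\Big(1+\frac{10}K\Big)D+C .
$$

Let $\widetilde\Delta=\widehat\Delta_Y-\Xi$, where $\Xi=K^{-1}\sum_f\widetilde\beta_f^\top\widehat\Delta_X^f$. Given the other folds, $\widehat\Delta_X^f$ is centered and uncorrelated with $\widehat\Delta_Y$, because $\Sigma_{xy}=0$. Thus

$$
E(\widetilde\Delta-\Delta)^2=4/m+E\Xi^2 .
$$

Since $\operatorname{cov}(\widehat\Delta_X^f)=(4K/m)I$, Jensen's inequality gives $E\Xi^2\le(4K/m)\max_fE|\widetilde\beta_f|^2$.

In the Gaussian class, the fold-by-arm means are independent of each other and of all $S^l,\widehat W^l$. There, $E\Xi^2\le(4/m)\max_fE|\widetilde\beta_f|^2$.

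Finally, $\widehat\Delta^{\mathrm{Eff}}=\widetilde\Delta$ except with probability $Ce^{-\delta^2m}$. This event adds at most $Cm^2e^{-\delta^2m}$ to the deficiency, which is bounded in terms of $(K,L)$. This proves (b).

### D.3 Part (c)

Step 5 gives $m^{1/2}\Xi=o_p(1)$ and $\widehat\beta_f=o_p(1)$, uniformly over the class. Assumption 4 gives a uniform Lyapunov central limit theorem for $\widehat\Delta_Y$. Given the other folds, $S^f(\widehat\beta_f)$ has mean $1+|\widehat\beta_f|^2$ and, by Lemma 1(a), variance at most $C(1+|\widehat\beta_f|^2)^2/m$. Hence $\widehat\sigma\to1$ in probability, uniformly. ∎

## E. Proof of Theorem 4

For (a), apply Theorems 2 and 3(b) with $\epsilon$ and $K$ fixed. After taking limits in $m$, let $\epsilon\to0$ and $K\to\infty$ to obtain the Gaussian constant.

Sufficiency in (b) is Theorem 3(c). For necessity, suppose $D/m$ is bounded away from zero along a subsequence. By (10), $\mathcal R\ge c_1>0$ for large $m$ on this subsequence. Taking $a=A/m$ in (7), with $A$ a large constant, gives $mR_a\ge4+2c_1$ for every estimator. Uniform convergence of $m^{1/2}(\widehat\Delta-\Delta)/2$ to $\mathcal N(0,1)$ over the laws in Section C would give $\limsup mR_a\le4$, a contradiction. ∎
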